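\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\IF}{\mathrm{IF}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\e}{\mathbf e}
\newcommand{\cP}{\mathcal P}
\newcommand{\Xev}{X^{ev}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\pS}{\mathsf S}
\newcommand{\pL}{\mathsf L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Curve neighborhoods]{Curve neighborhoods in odd symplectic flag manifolds and in arbitrary Schubert varieties}
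\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a variety of partial flags that are isotropic for a skew-symmetric form of arbitrary corank. Pech and Shifler found the irreducible components of the curve neighborhoods of Schubert varieties in $X$ when $X$ is a Grassmannian and the corank is one. We find them for every flag type, corank, Schubert variety and degree. They are indexed by the order ideals of a fixed size in an explicit poset, and this gives sharp bounds on their number. The geometric input holds in all Lie types: the curve neighborhood of one Schubert variety inside another is obtained by intersecting the larger variety with the curve neighborhood in $G/P$. We show that this fails for general subvarieties of a Schubert variety, but holds for all subvarieties of $X$.
\end{abstract}

\maketitle

\section{Introduction}

A curve neighborhood of a subvariety $\Omega\subset X$ is the locus swept out by the rational curves of a given degree that meet $\Omega$. These loci first appeared in \cite{BCMP}, and Buch and Mihalcea \cite{BM} computed them for Schubert varieties in a homogeneous space $G/P$, where they are irreducible. The odd symplectic Grassmannian $\IG(k,2n+1)$ is in general not homogeneous. Building on the degree one case in \cite{MS}, Pech and Shifler \cite{PS} proved that curve neighborhoods of its Schubert varieties have one or two irreducible components, identified the components, and decided when there are two. In this paper we solve the same problem for all odd symplectic flag manifolds, and more generally for the isotropic flags of any skew-symmetric form.

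Fix $n,c\geq1$ and put $N=n+c$. Let $E=\C^{2n+c}$ carry a skew-symmetric form whose kernel $K$ has dimension $c$, so that maximal isotropic subspaces have dimension $N$. For $0<k_1<\dots<k_r\leq N$ let
\[
\IF=\IF(k_1,\dots,k_r;E)=\{V_1\subset\dots\subset V_r\subset E\mid \dim V_i=k_i,\ V_r\text{ is isotropic}\}.
\]
This is a Schubert variety in a symplectic flag manifold $\Xev=\Sp_{2N}/P$. For $c=1$ we obtain Mihai's odd symplectic flag manifolds \cite{Mi}, and $c=r=1$ is the setting of \cite{PS}.

Let $\Omega\subset X\subset G/P$ be closed subsets and let $d\in H_2(G/P,\Z)$ be effective. Using the evaluation maps of the space $\Mb_{0,2}(X,d)$ of stable maps with image in $X$, we set
\[
\Gamma^X_{=d}(\Omega)=\ev_2(\ev_1^{-1}\Omega),\qquad
\Gamma^X_d(\Omega)=\bigcup_{0\leq d'\leq d}\Gamma^X_{=d'}(\Omega),
\]
where $\Gamma^X_{=0}(\Omega)=\Omega$. We omit the superscript when $X=G/P$. We call $\Gamma_d^X(\Omega)$ the \emph{curve neighborhood} of $\Omega$ in $X$. The definition in \cite{PS} is $\Gamma^X_{=d}(\Omega)$. For Schubert varieties in $\IF$ the two agree whenever $r=1$ or $k_r<N$. Theorem~\ref{thm:exact} says exactly when they differ, and lists the components of $\Gamma^X_{=d}$ in that case too.

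The formula of Buch and Mihalcea reads $\Gamma_d(X(w))=X(w\cdot z_d)$, where $\cdot$ is the Hecke product and $z_d$ is given by a recursion recalled in Subsection~\ref{ss:hecke}. Our first theorem shows that it also governs curves which are confined to a Schubert variety.

\begin{thm}\label{thm:restrict}
Let $G$ be a connected complex semisimple group, $B\subset P$ a Borel and a parabolic subgroup, and $\Omega\subset X\subset G/P$ closed subsets. The equality
\[
\Gamma_d^X(\Omega)=X\cap\Gamma_d(\Omega)
\]
holds for all effective $d$ in each of the following cases:
\begin{enumerate}
\item $X$ and $\Omega$ are $B$-stable;
\item $X$ is the fixed locus of a closed connected unipotent subgroup of $G$.
\end{enumerate}
In particular, $\Gamma_d^{X(v)}(X(w))=X(v)\cap X(w\cdot z_d)$ for all Schubert varieties $X(w)\subset X(v)$.
\end{thm}

Part (2) applies to $X=\IF$, with no condition on $\Omega$. For a general Schubert variety $X$, however, the equality can fail even when $\Omega$ is a point (Proposition~\ref{prop:counter}).

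\subsection{Statement of results in terms of order ideals}

It remains to decompose the intersection $\IF\cap X(w\cdot z_d)$. We index the Schubert varieties of $\Xev$ by \emph{words} of length $N$ in the alphabet
\[
1<2<\dots<N<\bar N<\dots<\bar2<\bar1 .
\]
A word contains exactly one of $a,\bar a$ for each $a$. It is cut into $r+1$ \emph{blocks} after the positions $k_1,\dots,k_r$, and each block is written in decreasing order. The last block, which is empty if $k_r=N$, has no barred letter. We call the letters $1,\dots,c$ \emph{small}, the letters $\bar c,\dots,\bar1$ \emph{large}, and the others \emph{middle}. Then $X(w)\subset\IF$ if and only if $w$ has no large letter.

\begin{defn}\label{def:poset}
For a word $u$, let $b(u)$ be the number of its large letters. Let $\cP(u)$ be the set of letters of $u$ that are not small, partially ordered by
\[
a\prec a'\iff a\text{ is to the right of }a',\text{ and either }a<a'\text{ or }a'\text{ is barred}.
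\]
An \emph{ideal} is a subset $I\subset\cP(u)$ such that $a\prec a'\in I$ implies $a\in I$.
\end{defn}

A single right-to-left scan of $u$, described in Definition~\ref{def:scan}, turns each ideal $I$ of size $b(u)$ into a word $u_I$ without large letters. The main theorem is the following.

\begin{thm}\label{thm:main}
Let $X=\IF(k_1,\dots,k_r;E)$, let $X(w)\subset X$ be a Schubert variety, and let $d$ be an effective degree. If $u$ is the word of $w\cdot z_d$, then
\[
\Gamma_d^X(X(w))=\bigcup_I X(u_I),
\]
where $I$ runs over the ideals of $\cP(u)$ of size $b(u)$. Moreover, $I\mapsto X(u_I)$ is a bijection from these ideals to the irreducible components.
\end{thm}

For odd symplectic flag manifolds this says that the neighborhood is $X(u)$ if $\bar1$ does not occur in $u$, and that otherwise it has one component for each minimal element of $\cP(u)$. We write degrees as $d=(d_1,\dots,d_r)$, where $d_i$ is the degree of $\det V_i^\vee$.

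\begin{cor}\label{cor:bounds}
The number of irreducible components is bounded as follows.
\begin{enumerate}
\item $\Gamma_d^X(X(w))$ has at most $\binom{\min(c,d_r)+r}{r}$ components. For all values of $c$, $r$ and $d_r$, this bound is attained for suitable $X$, $w$ and $d$.
\item For a fixed odd symplectic flag manifold $X$ (so $c=1$), the maximum over all $w$ and $d$ is $r+1$ if $r<k_r\leq n$, and $r$ otherwise.
\end{enumerate}
\end{cor}

\subsection{Broader context of results}

We know of two computations for odd symplectic flags beyond \cite{PS}. Bean, Cruikshank and Shifler \cite{BCS} treat $\IF(1,2;\C^{2n+1})$; see Example~\ref{ex:BCS}. Bean, Shank and Shifler \cite{BSS} treat the degree $(1,\dots,1)$ neighborhood of the Schubert point in $\IF(1,2,\dots,m;\C^{2n+1})$. Their result takes the following form in our notation.

\begin{example}
Let $c=1$, $k_i=i$ for $1\leq i\leq r=m\leq n$, $w=id$ and $d=(1,\dots,1)$. Then $u=(\bar1\,|\,2\,|\cdots|\,m\,|\,N\cdots m+1)$. The minimal elements of $\cP(u)$ are $2,\dots,m+1$, and $u_{\{a\}}$ is obtained from $u$ by replacing $a$ with $1$ and $\bar1$ with $\bar a$. These are the $m$ components found in \cite{BSS}.
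\end{example}

Quantum cohomology of other Schubert varieties is studied in \cite{LSXY,LRY}. The distinction between $\Gamma^X_{=d}$ and $\Gamma^X_d$ is already visible for Bott--Samelson varieties in \cite{Wi}.

Degenerating a stable map by a torus is a standard way to reach the moment graph \cite{FW,BM,MM}. We degenerate by a larger solvable group and use its unipotent part to keep the curve inside $X$. This is in the spirit of Horrocks' connectedness theorem for unipotent fixed loci \cite{Ho}. When $P=B$ and $\Omega$ is the Schubert point, Theorem~\ref{thm:restrict}(1) is close to the fact that shortest paths to the identity in the quantum Bruhat graph can be chosen to go only downward \cite{MV}. The scan defining $u_I$ resembles the queueing construction of \cite{FM}. None of the proofs below depends on \cite{PS}.

\section{Notations and definitions}

\subsection{Flag manifolds and the Hecke product}\label{ss:hecke}

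Fix a maximal torus $T\subset B$. Let $R=R^+\sqcup R^-$ be the roots, $U_\alpha$ the root subgroups, and $W$ the Weyl group. Let $R_P$ and $W_P$ be the roots and the Weyl group of the Levi subgroup of $P$, and let $W^P$ be the set of minimal length representatives of $W/W_P$. For $w\in W$ put $X(w)=\overline{Bw.P}$. We identify $H_2(G/P,\Z)$ with the coroot lattice modulo the coroots of $R_P$, and write $d'\leq d$ if $d-d'$ is effective.

The \emph{Hecke product} is the associative product on $W$ for which $w\cdot s=\max(w,ws)$ when $s$ is a simple reflection. A \emph{maximal root} of $d>0$ is a maximal element of $\{\alpha\in R^+\setminus R_P\mid\alpha^\vee\leq d\}$. Put $z_0=id$ and $z_d=s_\alpha\cdot z_{d-\alpha^\vee}$, where $\alpha$ is a maximal root of $d$.

\begin{thm}[Buch--Mihalcea {\cite[Theorem 1]{BM}}]\label{thm:BM}
For any choice of maximal roots in the recursion and any $w\in W$, we have $\Gamma_d(X(w))=X(w\cdot z_d)$.
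\end{thm}

\subsection{Isotropic flag varieties}\label{ss:IF}

Put $\bar a=2N+1-a$. Give $\C^{2N}$ the basis $\e_1,\dots,\e_{2N}$ and the symplectic form with $\omega(\e_a,\e_{a'})=\delta_{\bar a,a'}$ for $a\leq a'$. We identify
\[
K=\langle\e_1,\dots,\e_c\rangle,\qquad E=K^\perp=\langle\e_1,\dots,\e_{2N-c}\rangle .
\]
Let $\Xev=\Sp_{2N}/P$ be the variety of isotropic flags of type $(k_1,\dots,k_r)$ in $\C^{2N}$, and let $B$ consist of upper triangular matrices. Then $\IF=\{V_\bullet\in\Xev\mid V_r\subset E\}$ is closed and $B$-stable. We set $k_0=0$ and $k_{r+1}=N$.

The positive roots are $t_p\pm t_q$ for $p<q$, and $2t_p$. An element $w\in W$ is a signed permutation $(w(1),\dots,w(N))$. Right multiplication by $s_p$ exchanges the entries in positions $p$ and $p+1$ if $p<N$, and it increases the length if and only if $w(p)<w(p+1)$. Right multiplication by $s_N$ replaces $w(N)$ with $\overline{w(N)}$, and it increases the length if and only if $w(N)$ is unbarred. At the point $w.P$, the space $V_i$ is spanned by $\e_{w(1)},\dots,\e_{w(k_i)}$.

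Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $H_2(\Xev,\Z)=\Z^r$. A degree $d$ has one maximal root for each maximal interval $[i,i']\subset[1,r]$ on which it is positive. With $p=k_{i-1}+1$ and $q=k_{i'+1}$, this root and a reduced word for its reflection are
\begin{equation}\label{eq:roots}
\begin{aligned}
\alpha&=t_p-t_q, & s_\alpha&=s_p\cdots s_{q-1}\cdots s_p &&\text{if }i'<r,\\
\alpha&=2t_p, & s_\alpha&=s_p\cdots s_{N}\cdots s_p &&\text{if }i'=r,
\end{aligned}
\end{equation}
and $\alpha^\vee=\varepsilon_i+\dots+\varepsilon_{i'}$. Indeed, a positive root $\beta$ with $\beta^\vee\leq d$ is supported on one connected component of the diagram obtained by deleting the nodes $k_j$ with $d_j=0$. The roots \eqref{eq:roots} are the highest roots of those components that contain some node $k_j$. Thus $z_d$ is an explicit Hecke product of simple reflections, in which $s_N$ occurs $d_r$ times, and $s_{k_j}$ does not occur if $d_j=0$.

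\subsection{Words and the Bruhat order}

The \emph{word} of $w\in W$ is obtained from $(w(1),\dots,w(N))$ by removing the bars in block $r+1$ and sorting each block in decreasing order. It depends only on $wW_P$, and we identify $W^P$ with the set of words. Let $W^E\subset W^P$ be the set of words without large letters. These index the $T$-fixed points of $\IF$, and each of them contains all $c$ small letters.

For $0\leq i\leq r+1$, let $u[i]$ be the set of letters in the first $i$ blocks of $u$. Define
\[
\rho_u(i,t)=\#\{a\in u[i]\mid a\leq t\}\quad(1\leq t\leq 2N),\qquad
\sigma_u(i,t)=\#\{a\in u[i]\mid a\geq\bar t\}\quad(1\leq t\leq N).
\]
Since $u$ contains exactly one of $a,\bar a$, we have
\begin{equation}\label{eq:sum}
\rho_u(r+1,t)+\sigma_u(r+1,t)=t\qquad(1\leq t\leq N).
\end{equation}

\begin{lemma}\label{lem:bruhat}
For $u,v\in W^P$ the following are equivalent:
\begin{enumerate}
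\item $v\leq u$;
\item $\rho_v(i,t)\geq\rho_u(i,t)$ for all $i\leq r+1$ and $t\leq 2N$;
\item $\rho_v(i,t)\geq\rho_u(i,t)$ and $\sigma_v(i,t)\leq\sigma_u(i,t)$ for all $i\leq r+1$ and $t\leq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i$, conditions (2) and (3) agree because $\sigma_u(i,t)=k_i-\rho_u(i,\bar t-1)$. The equivalence of (1) with the inequalities for $i\leq r$ is Proctor's criterion \cite{Pr}. The inequalities for $i=r+1$ follow from those for $i=r$, by \eqref{eq:sum} and the identity $\sigma_u(r+1,t)=\sigma_u(r,t)$.
\end{proof}

\section{Chains of curves and the moment graph}

The following lemma is behind both parts of Theorem~\ref{thm:restrict}.

\begin{lemma}\label{lem:chain}
Let $H\subset G$ be a closed connected solvable subgroup, $\Omega\subset G/P$ a closed $H$-stable subset, and $y\in\Gamma_d(\Omega)$ an $H$-fixed point. Then there are $H$-fixed points $x_0\in\Omega$, $x_1,\dots,x_l=y$, with $l\geq0$ and $x_{i-1}\neq x_i$, and irreducible $H$-stable rational curves $D_i$ through $x_{i-1}$ and $x_i$, such that $\sum[D_i]\leq d$. Every closed connected unipotent subgroup of $H$ fixes each $D_i$ pointwise.
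\end{lemma}

\begin{proof}
If $y\in\Omega$, take $l=0$. Otherwise $\ev_1^{-1}(\Omega)\cap\ev_2^{-1}(y)$ is nonempty in $\Mb_{0,2}(G/P,d')$ for some $0<d'\leq d$. It is a closed $H$-stable subset of the coarse moduli space, which is projective \cite{FP}. By Borel's fixed point theorem it contains an $H$-fixed stable map $f\colon(C,p_1,p_2)\to G/P$. So for each $h\in H$ there is an automorphism $\phi_h$ of $(C,p_1,p_2)$ with $h\circ f=f\circ\phi_h$.

The dual graph of $C$ is a tree. Let $C_1,\dots,C_m$ be the components on the path from $p_1$ to $p_2$. Put $q_0=p_1$, $q_m=p_2$, and $q_i=C_i\cap C_{i+1}$ for $0<i<m$. Each $\phi_h$ preserves every $C_i$ and every $q_i$. Hence $f(C_i)$ is $H$-stable and $f(q_i)$ is $H$-fixed. Discard those $C_i$ for which $f(q_{i-1})=f(q_i)$, and let $D_1,\dots,D_l$ be the images of the others.

A connected unipotent subgroup of $H$ acts on the normalization $\bP^1$ of $D_i$. Being connected, it fixes the finitely many points above $x_{i-1}$ and $x_i$. A unipotent automorphism of $\bP^1$ with two fixed points is the identity.
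\end{proof}

The \emph{moment graph} of $G/P$ has vertex set $W^P$, and its edges are the irreducible $T$-stable curves. The two ends of an edge are comparable in the Bruhat order, and the curve lies in the Schubert variety of the larger end; see \cite{FW}. The degree of a path is the sum of the classes of its edges.

\begin{prop}\label{prop:weak}
Let $\Omega\subset G/P$ be closed and $B$-stable, and let $v\in W^P$ satisfy $v.P\in\Gamma_d(\Omega)$. Then some path of degree at most $d$ in the moment graph joins a point of $\Omega$ to $v$ and has all of its vertices below $v$ in the right weak order. In particular the corresponding chain of curves lies in $X(v)$.
\end{prop}

\begin{proof}
Let $x\in W^P$ and $\alpha\in R^+$. The group $U_\alpha$ fixes $x.P$ if and only if $x^{-1}\alpha\in R^+\cup R_P$. As $x$ sends the negative roots of $R_P$ to negative roots, this happens if and only if $x^{-1}\alpha\in R^+$.

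Apply Lemma~\ref{lem:chain} to $y=v.P$, with $H$ the identity component of the stabilizer of $v.P$ in $B$. Since $T\subset H$, we obtain a path in the moment graph. The group $H$ also contains $U_\alpha$ whenever $\alpha$ and $v^{-1}\alpha$ are positive. Therefore every vertex $x$ of the path satisfies
\[
\{\alpha\in R^+\mid x^{-1}\alpha\in R^-\}\subset\{\alpha\in R^+\mid v^{-1}\alpha\in R^-\}.
\]
This inclusion characterizes the right weak order \cite[Proposition 3.1.3]{BB}, and so it implies $x\leq v$ in the Bruhat order.
\end{proof}

\section{Curve neighborhoods}

\subsection{Curve neighborhoods in Schubert varieties and in fixed loci}

\begin{proof}[Proof of Theorem~\ref{thm:restrict}]
The inclusion $\Gamma_d^X(\Omega)\subset X\cap\Gamma_d(\Omega)$ is clear. In case (1) both sides are $B$-stable, so it suffices to compare $T$-fixed points. If $v.P\in X\cap\Gamma_d(\Omega)$, then Proposition~\ref{prop:weak} joins $v.P$ to $\Omega$ by a chain of degree at most $d$ inside $X(v)\subset X$. In case (2), let $H$ be the unipotent group. It fixes $\Omega$ pointwise, and it fixes any $y\in X\cap\Gamma_d(\Omega)$. The chain given by Lemma~\ref{lem:chain} is fixed pointwise by $H$, so it lies in $X$. The last assertion follows from (1) and Theorem~\ref{thm:BM}.
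\end{proof}

\begin{cor}\label{cor:IF}
For $X=\IF\subset\Xev$ and every closed subset $\Omega\subset X$, we have $\Gamma^X_d(\Omega)=X\cap\Gamma_d(\Omega)$.
\end{cor}

\begin{proof}
The transvections $\tau_\kappa\colon x\mapsto x+\omega(x,\kappa)\kappa$ with $\kappa\in K$ commute, and they generate a closed connected unipotent subgroup of $\Sp_{2N}$. This group acts trivially on $E$, so it fixes $X$ pointwise. Conversely, suppose that $V_r\not\subset E$, and choose $x\in V_r$ and $\kappa\in K$ with $\omega(x,\kappa)\neq0$. If $\tau_\kappa$ preserved $V_r$ then $\kappa\in V_r$, contradicting isotropy. Hence $X$ is the fixed locus, and Theorem~\ref{thm:restrict}(2) applies.
\end{proof}

The odd symplectic Grassmannian has at most two orbits under the stabilizer of $K$. The next corollary, which is not needed later, shows that the bound of two components in \cite{PS} is an instance of a general fact.

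\begin{cor}
Let $X(w)\subset X$ be Schubert varieties in $G/P$, and let $Q\supset B$ be a parabolic subgroup that preserves $X$. The number of irreducible components of $\Gamma_d^X(X(w))$ is at most the number of $Q$-orbits in $X$.
\end{cor}

\begin{proof}
Let $u$ be the longest element of $(w\cdot z_d)W_P$. By Theorem~\ref{thm:restrict}, the neighborhood meets an orbit $Qx.P\subset X$ in the union of the cells $By.P$ with $y\in W_Qx$ and $y\leq u$. A nonempty intersection of a lower Bruhat interval with a parabolic coset has a unique maximal element \cite{OR}. So the intersection with each orbit is empty or irreducible.
\end{proof}

\subsection{Subvarieties that are not Borel stable}

In view of Corollary~\ref{cor:IF}, one may ask whether the hypothesis on $\Omega$ can be dropped from Theorem~\ref{thm:restrict}(1). It cannot.

\begin{prop}\label{prop:counter}
Let $d=(1,2,2,1)$. There are a Schubert variety $X\subset\mathrm{Fl}(1,2,4,5;\C^6)$ and points $x,y\in X$ such that $y\in\Gamma_d(x)$ and $y\notin\Gamma_d^X(x)$.
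\end{prop}

\begin{proof}
In this proof subscripts denote dimensions. For $(s,t)\in\bP^1\times\bP^1$ define a flag $A(s,t)$ by
\[
A_1=\langle\e_1+s\e_6\rangle,\quad A_2=A_1+\langle\e_2+t\e_5\rangle,\quad A_4=A_2+\langle\e_3,\e_4\rangle,\quad A_5=A_1+\langle\e_2,\dots,\e_5\rangle .
\]
Put $x=A(0,0)$ and $y=A(\infty,\infty)$. The curve $s=t$ has degree $d$, so $y\in\Gamma_d(x)$.

The $k$-planes on a rational curve of degree $m$ span a space of dimension at most $k+m$, and their intersection has dimension at least $k-m$ \cite[Lemma 1]{Bu}. Adding one component at a time extends this to connected unions of rational curves. Hence every flag $A_\bullet$ on such a curve of degree at most $d$ through $x$ and $y$ satisfies
\[
A_1\subset\langle\e_1,\e_6\rangle,\quad A_2\subset\langle\e_1,\e_2,\e_5,\e_6\rangle,\quad A_4\supset\langle\e_3,\e_4\rangle,\quad A_5\supset\langle\e_2,\dots,\e_5\rangle .
\]
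Then $A_5=A_1\oplus\langle\e_2,\dots,\e_5\rangle$, so $A_2$ is the sum of $A_1$ and a line in $\langle\e_2,\e_5\rangle$. Thus the flag is of the form $A(s,t)$.

Now put $F_2=\langle\e_1+\e_2+\e_3,\ \e_4+\e_5+\e_6\rangle$ and $F_4=F_2+\langle\e_1+\e_2,\ 2\e_5+\e_6\rangle$, and let
\[
X=\{A_\bullet\mid A_2\cap F_4\neq0,\ A_4\cap F_2\neq0\}.
\]
With respect to a complete flag containing $F_2\subset F_4$, this is $X(w_0s_2)\cap X(w_0s_4)$, where $w_0$ is the longest element. It equals the Schubert variety $X(w_0s_2s_4)$, because $s_2$ and $s_4$ commute. For $A(s,t)$ the two conditions read $t=2s$ and $t=s$. So the only flags $A(s,t)$ in $X$ are $x$ and $y$, and no curve of degree at most $d$ joins them in $X$.
\end{proof}

\section{Order ideals}

From now on $X=\IF$. In this section we fix $u\in W^P$ and put $b=b(u)$. Then $u$ has $c-b$ small letters, $n$ middle letters and $b$ large letters.

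Define the \emph{weight} of $a\in\cP(u)$ by $\wt(a)=a$ if $a$ is unbarred, and by $\wt(a)=2N+1-p$ if $a$ is barred and stands in position $p$ of the word. Then
\begin{equation}\label{eq:wt}
a\prec a'\iff a\text{ is to the right of }a'\text{ and }\wt(a)<\wt(a').
\end{equation}
This shows that $\prec$ is a partial order. The elements of $\cP(u)$ in any one block form a chain, because blocks are decreasing.

\begin{defn}\label{def:scan}
Let $I\subset\cP(u)$ be any subset of size $b$. Call a position \emph{marked} if its letter in $u$ is small or belongs to $I$. Start with two pools of $b$ letters each,
\[
\pS=\{\bar a\mid a\text{ is a large letter of }u\},\qquad \pL=\{\max(a,\bar a)\mid a\in I\}.
\]
Scan $u$ from right to left. At a position holding the letter $a$, do the following.
\begin{enumerate}
\item If the position is marked, add $a$ to $\pS$ provided that $a$ is small. Then remove the least letter of $\pS$ and write it in this position.
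\item If the position is unmarked, add $a$ to $\pL$. Then remove the least letter of $\pL$ and write it in this position.
\end{enumerate}
Let $u_I$ be the result, with each block sorted in decreasing order.
\end{defn}

\begin{example}
Let $c=2$, $n=3$, $(k_1,k_2)=(1,3)$, $w=(3\,|\,2\,1\,|\,5\,4)$ and $d=(0,2)$. Then $z_d=s_{2t_2}\cdot s_{2t_2}$, and the word of $w\cdot z_d$ is $u=(3\,|\,\bar1\,\bar2\,|\,5\,4)$. The poset $\cP(u)$ consists of the chain $4\prec5\prec\bar2\prec\bar1$ and the isolated element $3$. Its ideals of size $2$ are $\{4,5\}$ and $\{3,4\}$. For the second one we start with $\pS=\{1,2\}$ and $\pL=\{\bar4,\bar3\}$, and the scan writes $1,5,\bar4,\bar3,2$ in turn. Theorem~\ref{thm:main} gives
\[
\Gamma^X_d(X(w))=X(3\,|\,\bar4\,\bar5\,|\,2\,1)\cup X(2\,|\,\bar3\,\bar4\,|\,5\,1),
\]
with components of dimensions $9$ and $10$.
\end{example}

\begin{lemma}\label{lem:scan}
The scan is well defined. It ends with $\pS$ empty and with $\pL$ equal to the set of large letters of $u$. It writes the $c$ small letters in the marked positions. In an unmarked position, an unbarred letter is unchanged and a barred letter is replaced with a barred letter. Finally, $u_I\in W^E$.
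\end{lemma}

\begin{proof}
The size of $\pS$ drops by one at each of the $b$ positions of $I$ and is otherwise constant. So a letter is always available, and $\pS$ ends empty. Each small letter enters $\pS$ exactly once.

After each step, $\pL$ consists of the $b$ greatest letters that have entered it so far. These are all barred, which gives the claim about unmarked positions. The letters that enter $\pL$ during the whole scan, counting its initial content, are the $b$ large letters of $u$ and one letter from each middle pair $\{a,\bar a\}$. So the large letters remain and the middle ones are written. No barred letter is written in block $r+1$, since $u$ has none there. Hence $u_I$ is a word without large letters.
\end{proof}

The next proposition computes the rank functions of $u_I$. Its proof is given in Subsection~\ref{ss:ranks}.

\begin{prop}\label{prop:ranks}
Let $I\subset\cP(u)$ have size $b$, let $v=u_I$, and let $0\leq i\leq r+1$.
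\begin{enumerate}
\item For $c\leq t\leq N$ we have $\rho_v(i,t)=\rho_u(i,t)+\#\{a\in I\cap u[i]\mid a>t\}$.
\item For $1\leq t\leq c$ we have $\rho_v(i,t)=\max\{\rho_u(i,t),\ \rho_v(i,c)-(c-t)\}$.
\item If $I$ is an ideal, then $\sigma_v(i,t)=\min\{\sigma_u(i,t),\ \sigma_v(r+1,t)\}$ for $1\leq t\leq N$.
\end{enumerate}
In particular, $u_I\leq u$ if $I$ is an ideal.
\end{prop}

\section{Classification of irreducible components}

We will prove a statement that applies to every word $u$, whether or not it has the form $w\cdot z_d$. By Theorem~\ref{thm:restrict}(1) and Theorem~\ref{thm:BM}, it implies Theorem~\ref{thm:main}.

\begin{thm}\label{thm:components}
Let $u\in W^P$. The map $I\mapsto X(u_I)$ is a bijection from the ideals of $\cP(u)$ of size $b=b(u)$ to the irreducible components of $X\cap X(u)$.
\end{thm}

When $X(u)=\Xev$ the poset $\cP(u)$ is a chain, so the theorem also confirms that $X$ is irreducible.

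\begin{example}
Let $c=r=1$ and $k_1\leq n$. There are two components exactly when $\bar1$ occurs in $u$ and the least letter of the first block is smaller than the least letter of the second. For instance, in $\IG(3,9)$ take $w=(\bar3\,2\,1\,|\,5\,4)$ and $d=1$. Then $u=(\bar1\,\bar3\,2\,|\,5\,4)$, and the components are indexed by
\[
u_{\{4\}}=(\bar3\,\bar4\,2\,|\,5\,1),\qquad u_{\{2\}}=(\bar2\,\bar3\,1\,|\,5\,4).
\]
In the partition notation of \cite{PS}, this is the example $\Gamma_1(X(6,5,-1))=X(5,0,0)\cup X(6,-1,-1)$ from the introduction of that paper.
\end{example}

\begin{example}\label{ex:BCS}
In $\IF(1,2;\C^{2n+1})$ with $n\geq2$, omit the last block from the notation, and take $w=(2\,|\,3)$ and $d=(0,1)$. Then $u=(2\,|\,\bar1)$, the minimal elements of $\cP(u)$ are $3$ and $2$, and
\[
\Gamma_d^X(X(2\,|\,3))=X(2\,|\,\bar3)\cup X(1\,|\,\bar2).
\]
So a Schubert variety that meets the open orbit can have a reducible neighborhood, in contrast with the Grassmannian case. The second component is not listed in the arXiv version of \cite[Theorem 4.3(2)]{BCS}. It can be seen directly from the line of degree $(0,1)$ that joins $(1\,|\,2)$ to $(1\,|\,\bar2)$.
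\end{example}

The proof of Theorem~\ref{thm:components} uses two lemmas. Let $v\in W^E$ with $v\leq u$, and put
\[
\delta_i=\rho_v(i,c)-\rho_u(i,c)\geq0\qquad(0\leq i\leq r+1).
\]
Note that $\delta_0=0$. We call a subset $I\subset\cP(u)$ of size $b$ \emph{feasible for $v$} if $|I\cap u[i]|\leq\delta_i$ for all $i$. For $h\leq i$ and $t\geq c$, counting only small letters in the blocks $h+1,\dots,i$ of $v$ gives
\begin{equation}\label{eq:basic}
\begin{aligned}
\rho_v(i,t)&\geq\rho_v(h,t)+\rho_v(i,c)-\rho_v(h,c)\\
&\geq\rho_u(h,t)+\rho_u(i,c)-\rho_u(h,c)+\delta_i-\delta_h\\
&=\rho_u(i,t)-\#\{a\in u[i]\setminus u[h]\mid c<a\leq t\}+\delta_i-\delta_h .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:dominate}
Let $v\in W^E$ with $v\leq u$. Feasible sets for $v$ exist. If $I$ is one of least total weight, then $I$ is an ideal and $v\leq u_I$.
\end{lemma}

\begin{proof}
The $N-k_i$ positions after block $i$ hold $c-\rho_v(i,c)$ small letters of $v$, and $c-b-\rho_u(i,c)$ small letters of $u$. So they hold at least $b-\delta_i$ elements of $\cP(u)$. It follows that the $b$ rightmost elements of $\cP(u)$ form a feasible set.

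Let $I$ be feasible of least total weight. Replacing an element of $I$ with one further to the right preserves feasibility, so $I$ is an ideal by \eqref{eq:wt}. We now check the inequalities of Lemma~\ref{lem:bruhat}(3) for $v$ and $u_I$.

First let $c\leq t\leq N$, and put $m=\#\{a\in I\cap u[i]\mid a>t\}$. By Proposition~\ref{prop:ranks}(1) we must show that $\rho_v(i,t)\geq\rho_u(i,t)+m$. We may assume that $m>0$. Let $a'$ be the leftmost element of $I$ greater than $t$. It lies in some block $g\leq i$. Let $h<g$ be the largest index with $|I\cap u[h]|=\delta_h$; such an index exists since $h=0$ qualifies.

We claim that every letter $a$ of $u$ with $c<a\leq t$ and $a\notin u[h]$ belongs to $I$. Otherwise replace $a'$ with $a$. This increases $|I\cap u[j]|$ by at most one, and only for indices $h<j<g$, where the constraint was strict. So the new set is feasible. But $\wt(a)\leq t<\wt(a')$, contradicting minimality.

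The claim and the choice of $a'$ give
\[
\delta_i-\delta_h\geq|I\cap(u[i]\setminus u[h])|=\#\{a\in u[i]\setminus u[h]\mid c<a\leq t\}+m .
\]
Now \eqref{eq:basic} yields $\rho_v(i,t)\geq\rho_u(i,t)+m$.

Next let $t<c$. We have $\rho_v(i,t)\geq\rho_u(i,t)$, and also
\[
\rho_v(i,t)\geq\rho_v(i,c)-(c-t)\geq\rho_{u_I}(i,c)-(c-t).
\]
Hence $\rho_v(i,t)\geq\rho_{u_I}(i,t)$ by Proposition~\ref{prop:ranks}(2).

Finally, the inequalities just proved for $i=r+1$, together with \eqref{eq:sum}, give $\sigma_v(i,t)\leq\sigma_v(r+1,t)\leq\sigma_{u_I}(r+1,t)$. As $\sigma_v(i,t)\leq\sigma_u(i,t)$ as well, Proposition~\ref{prop:ranks}(3) shows that $\sigma_v(i,t)\leq\sigma_{u_I}(i,t)$.
\end{proof}

\begin{lemma}\label{lem:antichain}
If $I$ and $J$ are ideals of size $b$ and $u_I\leq u_J$, then $I=J$.
\end{lemma}

\begin{proof}
Suppose that $D=I\setminus J$ and $D'=J\setminus I$ are nonempty. They have the same size. By Proposition~\ref{prop:ranks}(1),
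\begin{equation}\label{eq:DD}
\#\{a\in D\cap u[i]\mid a>t\}\geq\#\{a\in D'\cap u[i]\mid a>t\}\qquad(c\leq t\leq N).
\end{equation}
No block meets both $D$ and $D'$, since the intersections of two ideals with a chain are nested. By \eqref{eq:DD} with $t=c$, the first block that meets $D\cup D'$ contains an element $a_0$ of $D$. Every $a'\in D'$ is then to the right of $a_0$, and $a'\not\prec a_0$ because $I$ is an ideal. Therefore $a_0$ is unbarred and $a_0<a'$ for all $a'\in D'$. For $i=r+1$ and $t=a_0$, the right side of \eqref{eq:DD} is $|D'|$ and the left side is at most $|D|-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
The components of the closed $B$-stable set $X\cap X(u)$ are the Schubert varieties of the maximal elements of $\{v\in W^E\mid v\leq u\}$. The words $u_I$ belong to this set by Lemma~\ref{lem:scan} and Proposition~\ref{prop:ranks}. Every element of the set lies below one of them by Lemma~\ref{lem:dominate}. They are distinct and pairwise incomparable by Lemma~\ref{lem:antichain}.
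\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
(1) In forming $w\cdot z_d$, only the $d_r$ factors $s_N$ can create large letters. So $b\leq\min(c,d_r)$. An ideal is determined by the sizes of its intersections with the $r+1$ blocks, which gives at most $\binom{b+r}{r}$ ideals of size $b$.

For sharpness take $w=id$ and $d=(m,\dots,m)$. Choose the flag type so that $k_1\geq c+m$ and each of the blocks $2,\dots,r+1$ has at least $c$ letters. Then $z_d$ is the $m$th Hecke power of $s_{2t_1}$, namely $(\bar1,\dots,\bar m,m+1,\dots,N)$, and $b=\min(c,m)$. Each block has at least $b$ unbarred middle letters, and the only elements of $\cP(u)$ below such a letter are the smaller ones in its own block. Hence every distribution of $b$ among the blocks comes from an ideal.

(2) If $b=0$ there is one component. If $b=1$, the components correspond to the minimal elements of $\cP(u)$, and each nonempty block contains at most one. If $k_r=N$, only $r$ blocks are nonempty. If $k_r=r\leq n$, then $\bar1$ is alone in its block and is not minimal, since it lies above the letters of block $r+1$. This proves the upper bounds.

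To attain them, let $i\leq r$ index a block with at least two letters if $r<k_r\leq n$, and let $i=r$ otherwise. Put $p=k_{i-1}+1$, $w=(2,\dots,p,1,p+1,\dots,N)$ and $d=\varepsilon_i+\dots+\varepsilon_r$. Then $z_d=s_{2t_p}$, and $w\cdot z_d$ is $w$ with $1$ replaced by $\bar1$. Each block with an unbarred letter contains a minimal element, and $\bar1$ is minimal if it is the last letter of the word. This gives the stated number in each case.
\end{proof}

\section{Technical results}

\subsection{Proof of Proposition~\ref{prop:ranks}}\label{ss:ranks}

Let $\pS_i$ and $\pL_i$ be the contents of the pools once all blocks to the right of block $i$ have been scanned.

(1) By Lemma~\ref{lem:scan}, the scan writes a letter $\leq t$ in a position if and only if the letter of $u$ there is $\leq t$ or belongs to $I$.

(2) The small letters of $v[i]$ are those of $u[i]$ together with $\pS_i$. So $\rho_v(i,t)\geq\rho_u(i,t)$, with equality if $\pS_i$ has no letter $\leq t$. The inequality $\rho_v(i,t)\geq\rho_v(i,c)-(c-t)$ holds for any word. Suppose that $\pS_i$ has a letter $\leq t$. The number of such letters in $\pS$ does not increase from one step to the next, so $\pS$ had one at every earlier step. Hence every small letter written to the right of block $i$ is $\leq t$. Thus $t+1,\dots,c\in v[i]$, and the second inequality is an equality.

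(3) Both sides vanish for $t\leq c$, so let $t>c$. The non-small letters of $u[i]\setminus I$ and the letters of $\pL_i$ together make up the non-small letters of $v[i]$ and the $b$ large letters left at the end of the scan. Counting letters $\geq\bar t$ and using $|\pL_i|=b$, we get
\[
\sigma_v(i,t)=\sigma_u(i,t)-\#\{a\in I\cap u[i]\mid a\geq\bar t\}-\#\{a\in\pL_i\mid a<\bar t\}.
\]
So $\sigma_v(i,t)\leq\sigma_u(i,t)$, and clearly $\sigma_v(i,t)\leq\sigma_v(r+1,t)$.

Suppose that the last inequality is strict. Then a letter $\geq\bar t$ was written in an unmarked position to the right of block $i$. From that step on, all letters of $\pL$ exceed $\bar t$, so the last term in the display vanishes. The letter $a_0$ of $u$ in that position lies in $\cP(u)\setminus I$, and $a_0\prec a$ for every barred $a\in u[i]$. As $I$ is an ideal, $I\cap u[i]$ has no barred letter. Hence $\sigma_v(i,t)=\sigma_u(i,t)$.

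The final assertion follows from (1)--(3) and Lemma~\ref{lem:bruhat}. \qed

\subsection{Curves of degree exactly \texorpdfstring{$d$}{d}}

We define a closed $B$-stable subset $Z_d\subset X$. If $k_r<N$ or $d_r=0$, put $Z_d=X$. Otherwise $K\subset V_r$ at every point of $X$. In that case let $j<r$ be the largest index with $d_j=0$, where $d_0=0$ and $V_0=0$, and put
\[
Z_d=\{V_\bullet\in X\mid V_j+K\neq V_r\}=\{V_\bullet\in X\mid\dim(V_j+K)<N\}.
\]
This is again all of $X$ if $k_j<n$. A word $v\in W^E$ gives a point of $Z_d$ if and only if it has a middle letter to the right of block $j$.

In the second case we also put $p=k_j+1$ and $\theta=2t_p$, which is a maximal root of $d$. The reflection $s_\theta$ commutes with $s_q$ for $q\neq p-1,p$, and $s_\theta\cdot s_p=s_\theta=s_p\cdot s_\theta$. Since $s_{p-1}$ does not occur in $z_{d-\theta^\vee}$, we obtain
\begin{equation}\label{eq:last}
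w\cdot z_d=w'\cdot s_\theta,\qquad\text{where }w'=w\cdot z_{d-\theta^\vee}.
\end{equation}

\begin{prop}\label{prop:exact}
For $w\in W^E$ we have $\Gamma^X_{=d}(X(w))=Z_d\cap\Gamma^X_d(X(w))$.
\end{prop}

\begin{proof}
Moving $V_i$ in a pencil gives a line of degree $\varepsilon_i$ through any point of $X$ if $i<r$. The same holds for $i=r$ if $k_r<N$, since $V_r$ then lies in a larger isotropic subspace of $E$. Attaching such lines raises the degree of a curve from any $d'\leq d$ to $d$, provided that $k_r<N$ or $d_r=0$.

Assume now that $k_r=N$ and $d_r>0$. The space $V_j$ is constant along a curve of degree $d$. If the curve had a point outside $Z_d$, then $V_r=V_j+K$ would be constant too, contradicting $d_r>0$. This proves one inclusion.

For the other, call a point of $X$ \emph{good} if $V_{r-1}+K\neq V_r$. At a good point choose a hyperplane $A\subset V_r$ containing $V_{r-1}+K$. The spaces between $A$ and $A^\perp\subset E$ form a line of degree $\varepsilon_r$. So a good point lies on lines of all degrees $\varepsilon_i$. By $B$-stability, it suffices to join each $v.P\in Z_d\cap\Gamma_d^X(X(w))$, with $v\in W^P$, to $X(w)$ by a curve in $X$ of degree at most $d$ that contains a good point.

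We have $v\leq w'\cdot s_\theta$ by \eqref{eq:last}. Start with $x=v$, and replace $x$ with $\min(x,xs_q)$ for $q=p,\dots,N,\dots,p$ in turn. For a simple reflection $s$, the relation $y\leq y'\cdot s$ implies $\min(y,ys)\leq y'$. Hence the final element $x$ satisfies
\[
x\leq v,\qquad x\leq w',\qquad v^{-1}x\leq s_\theta ,
\]
the last by the subword property. The first two relations and Theorem~\ref{thm:restrict} give $x.P\in\Gamma^X_{d-\theta^\vee}(X(w))$. Since $\Gamma_{\theta^\vee}(id.P)=X(s_\theta)$, the third gives $x.P\in\Gamma_{\theta^\vee}(v.P)$, and so $x.P\in\Gamma^X_{\theta^\vee}(v.P)$ by Corollary~\ref{cor:IF}.

It remains to see that $x.P$ is good. As $v.P\in Z_d$, the greatest of $v(p),\dots,v(N)$ is a middle letter. The steps $q=p,\dots,N-1$ move it to position $N$, the step $q=N$ leaves a middle letter there, and the later steps can only increase this entry. Thus $x(N)$ is not small, and $\e_{x(N)}\in V_r\setminus(V_{r-1}+K)$.
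\end{proof}

\begin{thm}\label{thm:exact}
Let $w\in W^E$ and let $u$ be the word of $w\cdot z_d$.
\begin{enumerate}
\item If $w.P\in Z_d$, then $\Gamma^X_{=d}(X(w))=\Gamma^X_d(X(w))$.
\item Suppose that $w.P\notin Z_d$. The large letters of $u$ form a nonempty ideal $I_0$. For a middle letter $a$ of $u$, let $I_a$ be obtained from $I_0$ by replacing its leftmost element with $a$. The irreducible components of $\Gamma^X_{=d}(X(w))$ are the following, without repetition:
\begin{itemize}
\item $X(u_I)$, for each ideal $I\neq I_0$ of size $b(u)$;
\item $X(u_{I_a})$, for each barred middle letter $a$ of $u$ that is smaller than all middle letters to its right.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $Z_d\neq X$, membership in $Z_d$ depends only on $V_j$, which is constant along curves of degree at most $d$. So $\Gamma_d^X(X(w))\subset Z_d$, and Proposition~\ref{prop:exact} applies.

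(2) Here all middle letters of $w$ lie in $w[j]$. As $s_{k_j}$ does not occur in $z_d$, we have $u[j]=w[j]$, and the later blocks of $u$ consist of small and large letters. The same is true of $w'$. In the product \eqref{eq:last}, the factor $s_N$ of $s_\theta$ leaves a large letter in position $N$, and the remaining factors bring the greatest entry in positions $p,\dots,N$ to position $p$. So $I_0$ is a nonempty ideal whose leftmost element lies in block $j+1$. A word $v\in W^E$ with $v\leq u$ gives a point of $Z_d$ if and only if $\delta_j\geq1$. By Proposition~\ref{prop:exact}, we must find the maximal such words.

\emph{The listed words qualify.} For a barred middle letter $a$, the scan for $I_a$ writes $a$ in the position of the leftmost large letter and leaves the other middle letters in place. The scan for $I_0$ leaves all middle letters in place. Thus the barred letters of $u_{I_a}[i]$ belong to $u[i]$, and $u_{I_a}\leq u$ by Proposition~\ref{prop:ranks}(1),(2). Each listed set meets $u[j]$, so its word gives a point of $Z_d$ by Proposition~\ref{prop:ranks}(1). For later use we record that, for $c\leq t\leq2N$,
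\begin{equation}\label{eq:Ia}
\rho_{u_{I_a}}(i,t)=
\begin{cases}
\rho_u(i,t)+1&\text{if $a\in u[i]$, $i\leq j$ and $t<a$},\\
\rho_{u_{I_0}}(i,t)&\text{otherwise},
\end{cases}
\end{equation}
and that $\rho_{u_{I_0}}(i,t)=\rho_u(i,t)$ if $i\leq j$.

\emph{Every qualifying word $v$ lies below a listed one.} Choose $I$ as in Lemma~\ref{lem:dominate}. If $I\neq I_0$ we are done, so assume that $I=I_0$. Let $h<j$ be the largest index with $\delta_h=0$. Since $\delta_j>\delta_h$, the set $u[j]\setminus u[h]$ contains a middle letter. Let $a$ be the least one; it is smaller than all middle letters to its right. The set $I_a$ is feasible, because $\delta_i\geq1$ for $h<i\leq j$ and $|I_a\cap u[i]|=|I_0\cap u[i]|$ for $i>j$. By minimality of the weight of $I_0$, the letter $a$ is barred. In the first case of \eqref{eq:Ia}, inequality \eqref{eq:basic} gives $\rho_v(i,t)\geq\rho_u(i,t)+1$. Together with $v\leq u_{I_0}$, this shows that $\rho_v(i,t)\geq\rho_{u_{I_a}}(i,t)$ for all $t\geq c$. The range $t<c$ follows from Proposition~\ref{prop:ranks}(2), as in Lemma~\ref{lem:dominate}. Hence $v\leq u_{I_a}$.

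\emph{The listed words are pairwise incomparable.} For two ideals this is Lemma~\ref{lem:antichain}. Let $a'<a$ be two listed letters. Then $a'$ is to the left of $a$, so it lies in an earlier block $i$. By \eqref{eq:Ia},
\[
\rho_{u_{I_{a'}}}(i,c)>\rho_{u_{I_a}}(i,c)\quad\text{and}\quad\rho_{u_{I_{a'}}}(j,a')<\rho_{u_{I_a}}(j,a').
\]
Finally, let $a$ be a listed letter and $I\neq I_0$ an ideal of size $b(u)$. Then $I$ contains a middle letter $a'$. This letter is unbarred, since otherwise $I$ would contain $I_0$ as well. So $a'<a$, and again $a'$ lies in an earlier block $i$ than $a$. Proposition~\ref{prop:ranks}(1) gives
\[
\rho_{u_I}(i,c)>\rho_{u_{I_a}}(i,c)\quad\text{and}\quad\rho_{u_I}(r,N)<\rho_u(r,N)+b(u)=\rho_{u_{I_a}}(r,N).
\]
In both cases the two words are incomparable by Lemma~\ref{lem:bruhat}.
\end{proof}

\begin{thebibliography}{BCMP13}

\bibitem[BB05]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

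\bibitem[BCMP13]{BCMP} A. S. Buch, P.-E. Chaput, L. C. Mihalcea and N. Perrin, \emph{Finiteness of cominuscule quantum $K$-theory}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[BCS25]{BCS} C. Bean, B. Cruikshank and R. M. Shifler, \emph{Curve neighborhoods and combinatorial property $\mathcal O$ for a family of odd symplectic partial flag manifolds}, arXiv:2502.16742.

\bibitem[BM15]{BM} A. S. Buch and L. C. Mihalcea, \emph{Curve neighborhoods of Schubert varieties}, J. Differential Geom. 99 (2015); arXiv:1303.6013.

\bibitem[BSS25]{BSS} C. Bean, C. Shank and R. M. Shifler, \emph{On the quantum parameter in the quantum cohomology of a family of odd symplectic partial flag varieties}, arXiv:2502.15550.

\bibitem[Buc03]{Bu} A. S. Buch, \emph{Quantum cohomology of Grassmannians}, Compositio Math. 137 (2003).

\bibitem[FM07]{FM} P. A. Ferrari and J. B. Martin, \emph{Stationary distributions of multi-type totally asymmetric exclusion processes}, Ann. Probab. 35 (2007).

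\bibitem[FP97]{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997.

\bibitem[FW04]{FW} W. Fulton and C. Woodward, \emph{On the quantum product of Schubert classes}, J. Algebraic Geom. 13 (2004).

\bibitem[Hor69]{Ho} G. Horrocks, \emph{Fixed point schemes of additive group actions}, Topology 8 (1969).

\bibitem[LRY26]{LRY} C. Li, K. Rietsch and M. Yang, \emph{A Peterson program for general Schubert varieties and mirror symmetry}, arXiv:2609.30242.

\bibitem[LSXY25]{LSXY} C. Li, J. Song, R. Xiong and M. Yang, \emph{Quantum Schubert calculus for smooth Schubert divisors of $F\ell_n$}, arXiv:2509.17857.

\bibitem[Mih07]{Mi} I. A. Mihai, \emph{Odd symplectic flag manifolds}, Transform. Groups 12 (2007).

\bibitem[MM18]{MM} A.-L. Mare and L. C. Mihalcea, \emph{An affine quantum cohomology ring for flag manifolds and the periodic Toda lattice}, Proc. Lond. Math. Soc. 116 (2018).

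\bibitem[MS19]{MS} L. C. Mihalcea and R. M. Shifler, \emph{Equivariant quantum cohomology of the odd symplectic Grassmannian}, Math. Z. 291 (2019).

\bibitem[MV20]{MV} E. Mili\'cevi\'c and E. Viehmann, \emph{Generic Newton points and the Newton poset in Iwahori-double cosets}, Forum Math. Sigma 8 (2020).

\bibitem[OR22]{OR} S. Oh and E. Richmond, \emph{The parabolic coset structure of Bruhat intervals in Coxeter groups}, arXiv:2204.11959.

\bibitem[Pro82]{Pr} R. A. Proctor, \emph{Classical Bruhat orders and lexicographic shellability}, J. Algebra 77 (1982).

\bibitem[PS20]{PS} C. Pech and R. M. Shifler, \emph{Curve neighborhoods of Schubert varieties in the odd symplectic Grassmannian}, arXiv:2011.05221.

\bibitem[Wit18]{Wi} C. Withrow, \emph{The moment graph for Bott--Samelson varieties and applications to quantum cohomology}, arXiv:1808.09302.

\end{thebibliography}

\end{document}
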